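\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Wandering intervals by counting]
{Wandering intervals in self-similar affine interval exchange transformations: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37C15; Secondary: 37B10}
\keywords{interval exchange transformations, substitutions, wandering intervals}

\begin{abstract}
Bressaud, Hubert and Maass showed that a self-similar interval exchange transformation has an affine extension with wandering intervals whenever its Perron--Frobenius eigenvalue has another real Galois conjugate larger than one. We give a short proof of their theorem. The structure theory of minimal points and the growth estimate for their Birkhoff sums are replaced by a pigeonhole count in finite words.
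\end{abstract}


\maketitle

\section{Introduction}

Denjoy's theorem \cite{De} rules out wandering intervals for $C^2$ circle diffeomorphisms with irrational rotation number. Once discontinuities are allowed, even affine branches do not rule them out. The first affine interval exchange transformation (AIET) showing this is due to Levitt \cite{Le}. Camelier and Gutierrez \cite{CG} then gave a uniquely ergodic example, semi-conjugate to a self-similar interval exchange transformation (IET). Cobo \cite{Co} related it to the position of the vector of logarithms of the slopes in the Lyapunov filtration. Bressaud, Hubert and Maass turned this example into a general result, which we prove again here.

\begin{theo}[\cite{BHM}]\label{main}
Let $T=T_{(\lambda,\pi)}$ be a self-similar IET, let $R$ be the matrix of its Rauzy loop, and let $\theta_1$ be the Perron--Frobenius eigenvalue of $R$. Suppose that $\theta_1$ has a real Galois conjugate $\theta_2$ with $1<\theta_2<\theta_1$. Then some AIET $f$ with wandering intervals is semi-conjugate to $T$.

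More precisely, for any real eigenvector $\gamma$ of ${}^tR$ for $\theta_2$, one can choose $f$ with permutation $\pi$ and slopes $e^{-\gamma(a)}$.
\end{theo}

As in the original proof, $f$ and $T$ may have to be taken continuous from the left at their discontinuities; see subsection \ref{aiet}.

Marmi, Moussa and Yoccoz \cite{MMY} obtained wandering intervals over almost every IET of genus at least two. Cobo, Guti\'errez-Romo and Maass \cite{CGM} treated non-real eigenvalues under an additional hypothesis. Like \cite{BHM}, these works locate an extremal orbit and show that its Birkhoff sums grow like a power of time. Our proof needs no such estimate.

\subsection{Reader's guide}

Following \cite{CG}, we obtain $f$ by replacing the points of one orbit of $T$ with intervals. Let $x$ be the coding of this orbit and $\gamma_k(x)$ the Birkhoff sums of $\gamma$ along it. The inserted intervals have finite total length exactly when
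\begin{equation}\label{summable}
\sum_{k\in\ZZ}e^{-\gamma_k(x)}<\infty .
\end{equation}
We call such an $x$ \emph{summable}. The whole difficulty is to find one.

In \cite[\S\S 3.2--3.5]{BHM} this is done by studying the \emph{minimal points}, those whose Birkhoff sums are all non-negative. They are described by an algorithm, their prefix-suffix decompositions are shown to be ultimately periodic, and a lower bound for $\gamma_k(x)$ in terms of $|k|$ is deduced.

However, \eqref{summable} depends only on \emph{how many} Birkhoff sums lie below each level, and not on the times at which they occur. This number can be bounded directly in the finite words generated by the substitution of $T$. After a bounded correction of the sums, their distance to the minimum is multiplied by at least $\theta_2$ at each application of the substitution. Also, each letter realizes the minimum at most once. So the number of sums below a level of order $\theta_2^k$ is at most exponential in $k$, whereas the weight of a sum at that level is doubly exponentially small. This count, Lemma \ref{count}, is the new step. Section \ref{construction} derives a summable point from it, section \ref{proof-main} performs the blow-up, and section \ref{hypotheses} comments on the hypotheses.

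The other ingredients are known, and we include their proofs. Lemma \ref{algebra} and the idea of recentering the words $\sigma^n(bc)$ come from \cite[\S 2.2, \S 3.1]{BHM}; the algebraic hypothesis also serves to tell prefixes apart in \cite[\S 3.4]{BHM}. Our correction $v$ is the minimal value of the series studied in \cite[\S 3.3]{BHM}. We introduce it by the fixed point equation of discounted dynamic programming \cite{Be}, and use it as one uses a sub-action in ergodic optimization. The blow-up is that of \cite{CG}, \cite{Co} and \cite[\S 4]{BHM}.

\section{Preliminaries}

\subsection{Words and substitutions}

Let $A=\{1,\ldots,r\}$ with $r\geq2$. A \emph{position} of a word $w$ over $A$ is a triple $(p,a,s)$ with $w=pas$, where $a$ is a letter and $p,s$ are possibly empty words. The number of positions of $w$ is its length $|w|$.

For $\gamma\in\RR^A$, put $\gamma(w_0\ldots w_{\ell-1})=\gamma(w_0)+\cdots+\gamma(w_{\ell-1})$, with value $0$ on the empty word. For $x\in A^\ZZ$, define $\gamma_k(x)$ by
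$$\gamma_0(x)=0,\qquad \gamma_{k+1}(x)=\gamma_k(x)+\gamma(x_k)\quad(k\in\ZZ).$$

A \emph{substitution} $\sigma$ assigns a nonempty word to each letter and acts on words by concatenation. The entry $M_{ab}$ of its matrix $M$ counts the occurrences of $b$ in $\sigma(a)$. Thus $\gamma(\sigma(a))=(M\gamma)(a)$.

\subsection{Affine interval exchange transformations}\label{aiet}

Let $0=d_0<\cdots<d_r=1$ and $I_a=[d_{a-1},d_a)$. An AIET is a bijection $f$ of $[0,1)$ that is affine with positive slope on each interval of such a partition. It is an IET if all slopes equal $1$. An IET $T_{(\lambda,\pi)}$ is determined by the lengths $\lambda_a=|I_a|$ and the permutation $\pi$ giving the order of the images. A \emph{wandering interval} is an interval of positive length whose iterates are pairwise disjoint intervals.

The same affine branches, taken on the intervals $(d_{a-1},d_a]$, define the left-continuous version $f_-$ of $f$, a bijection of $(0,1]$. We say that $f$ is \emph{semi-conjugate} to an IET $T$ if $h\circ f=T\circ h$ for a continuous non-decreasing surjection $h$ of the interval, the two maps being both right-continuous on $[0,1)$ or both left-continuous on $(0,1]$. These are the two cases of \cite[\S 4]{BHM}, where the orbit that is blown up may be an orbit of left limits. The choice matters only over the endpoints $d_a$ of $T$, at which $T$ is often left undefined, as in \cite{MMY}.

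The \emph{coding} of $t$ by $T$ is the sequence $x\in A^\ZZ$ with $T^k(t)\in I_{x_k}$ for all $k$. Codings by $T_-$ are defined likewise, using the intervals $(d_{a-1},d_a]$. A word is \emph{admissible} if it occurs in a coding by $T$.

\begin{lemma}\label{compact}
Any sequence of codings by $T$ has a subsequence that converges coordinatewise to a coding by $T$ or by $T_-$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the coded points are non-increasing or strictly increasing, and let $t$ be their limit. Fix $k\in\ZZ$. In the first case $t<1$, and $T^k(t+\epsilon)=T^k(t)+\epsilon$ for all small $\epsilon\geq0$. So the codings converge to that of $t$ by $T$. In the second case $t>0$, and $T^k(t-\epsilon)=T_-^k(t)-\epsilon$ for all small $\epsilon>0$. So they converge to that of $t$ by $T_-$.
\end{proof}

\subsection{Self-similarity and the algebraic hypothesis}

An IET $T=T_{(\lambda,\pi)}$ is \emph{self-similar} if its Rauzy induction follows a loop in a Rauzy diagram whose matrix $R$ is primitive and satisfies $R\lambda=\theta_1\lambda$. We use two standard facts about such a map.

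\begin{itemize}
\item[(F1)] The first return map of $T$ to $[0,1/\theta_1)$ is $t/\theta_1\mapsto T(t)/\theta_1$. All points of $\theta_1^{-1}I_a$ have the same itinerary $\sigma(a)$ before returning, and the substitution $\sigma$ has matrix $M={}^tR$ (see \cite{Ra}, \cite{CG}).
\item[(F2)] All forward orbits of $T$ and of $T_-$ are dense. This is Keane's theorem \cite{Ke}, which applies because an IET whose Rauzy induction never stops has no connection (see \cite[\S 1.1, \S 1.4]{MMY}).
\end{itemize}

By (F1), if the forward itinerary of $t$ begins with $w$, then that of $t/\theta_1$ begins with $\sigma(w)$. Hence $\sigma$ maps admissible words to admissible words.

From now on $T$ and $\gamma$ are as in Theorem \ref{main}, and we write $\theta=\theta_2$. Since $M\gamma=\theta\gamma$, every word $w$ satisfies
\begin{equation}\label{scaling}
\gamma(\sigma(w))=\theta\,\gamma(w).
\end{equation}

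\begin{lemma}\label{algebra}
One has $\gamma(w)\neq0$ for every nonempty word $w$. Moreover, there are letters $b,c$ such that $bc$ is admissible and $\gamma(b)<0<\gamma(c)$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\ker(M-\theta_1)$ is a line spanned by a positive vector $u$, which we may take in $\QQ(\theta_1)^A$. Let $\eta:\QQ(\theta_1)\to\QQ(\theta)$ be the field isomorphism with $\eta(\theta_1)=\theta$. It preserves ranks of matrices, so $\ker(M-\theta)$ is the line spanned by $\eta(u)$. Hence $\gamma=\kappa\,\eta(u)$ with $\kappa\neq0$. For nonempty $w$ we have $u(w)>0$, so $\gamma(w)=\kappa\,\eta(u(w))\neq0$.

Next, $\theta_1\langle\lambda,\gamma\rangle=\langle R\lambda,\gamma\rangle=\langle\lambda,M\gamma\rangle=\theta\langle\lambda,\gamma\rangle$, so $\langle\lambda,\gamma\rangle=0$. The coordinates of $\gamma$ are nonzero, and therefore take both signs. By (F2), an orbit starting in an interval where $\gamma$ is negative reaches one where $\gamma$ is positive. The first change of sign gives $bc$.
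\end{proof}

\section{Construction of a summable point}\label{construction}

Fix $b,c$ as in Lemma \ref{algebra}. We work in the admissible words $W_n=\sigma^n(bc)$, $n\geq0$.

\subsection{The excess of a position}

There is a vector $v\in\RR^A$ such that
\begin{equation}\label{bellman}
v(a)=\theta^{-1}\min\{\gamma(p')+v(a'):\ (p',a',s')\text{ is a position of }\sigma(a)\}
\end{equation}
for all $a\in A$. Indeed, as a function of $v$, the right-hand side is a contraction of $\RR^A$ with ratio $\theta^{-1}<1$ for the supremum norm.

Define the \emph{excess} of a position $P=(p,a,s)$ of $W_n$ by
$$E(P)=\gamma(p)+v(a)-\theta^n m,\qquad\text{where } m=\min\{v(b),\ \gamma(b)+v(c)\}.$$
With this choice of $m$, the smaller of the two excesses in $W_0$ is $0$.

The \emph{children} of $P$ are the positions $P'=(\sigma(p)p',\,a',\,s'\sigma(s))$ of $W_{n+1}$, where $(p',a',s')$ runs over the positions of $\sigma(a)$. Every position of $W_{n+1}$ has exactly one parent, and every position has at most $L=\max_a|\sigma(a)|$ children. By \eqref{scaling},
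\begin{equation}\label{child}
E(P')=\theta E(P)+\big[\gamma(p')+v(a')-\theta v(a)\big].
\end{equation}
The bracket depends only on $a$ and on a position of $\sigma(a)$, so it takes finitely many values. By \eqref{bellman} it is non-negative, and it vanishes for at least one child of each $P$.

Choose $\delta>0$ smaller than all positive values of the bracket and all positive excesses in $W_0$. Induction on $n$ in \eqref{child} gives
\begin{equation}\label{gap}
\text{every excess in $W_n$ is $0$ or at least $\delta$, and the value $0$ occurs.}
\end{equation}

\subsection{Few positions have small excess}

\begin{lemma}\label{count}
For all $n,k\geq0$, at most $rL^k$ positions of $W_n$ have excess less than $\delta\theta^k$.
\end{lemma}

\begin{proof}
Two distinct positions of $W_n$ with the same letter have prefixes $p$ and $pq$ with $q$ nonempty. Their excesses differ by $\gamma(q)$, which is nonzero by Lemma \ref{algebra}. So each $W_n$ has at most $r$ positions of excess $0$.

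Let $k\leq n$, and let $P$ be a position of $W_n$ with $E(P)<\delta\theta^k$. By \eqref{child}, its ancestor in $W_{n-k}$ has excess at most $\theta^{-k}E(P)<\delta$, hence excess $0$ by \eqref{gap}. There are at most $r$ such ancestors, and each has at most $L^k$ descendants in $W_n$.

If $k>n$, then $W_n$ has at most $2L^n\leq rL^k$ positions altogether.
\end{proof}

Group the positions of $W_n$ according to whether $E(P)=0$ or $\delta\theta^{k-1}\leq E(P)<\delta\theta^k$ with $k\geq1$. Since $\theta>1$, Lemma \ref{count} gives a bound independent of $n$:
\begin{equation}\label{bound}
\sum_{P\text{ position of }W_n}e^{-E(P)}\ \leq\ C:=r+\sum_{k\geq1}rL^ke^{-\delta\theta^{k-1}}\ <\ \infty .
\end{equation}

\subsection{Convergence of the series}

\begin{prop}\label{exists}
Some coding $x$ by $T$ or by $T_-$ is summable.
\end{prop}

\begin{proof}
Let $V=\max_a|v(a)|$. By \eqref{gap}, $W_n$ has a position $(p_n,a_n,s_n)$ of excess $0$. Every position $P=(p,a,s)$ of $W_n$ then satisfies
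\begin{equation}\label{compare}
\gamma(p)-\gamma(p_n)=E(P)-v(a)+v(a_n)\geq E(P)-2V.
\end{equation}
Take $p=\sigma^n(b)$. As $E(P)\geq0$ and $\gamma(W_n)=\theta^n\gamma(b)+\theta^n\gamma(c)$, we get
$$\gamma(p_n)\leq\theta^n\gamma(b)+2V\to-\infty,\qquad
\gamma(a_ns_n)\geq\theta^n\gamma(c)-2V\to+\infty .$$
Hence both $|p_n|$ and $|s_n|$ tend to infinity.

Since $W_n$ is admissible, it occupies the coordinates $-|p_n|,\ldots,|s_n|$ of some coding $x^{(n)}$ by $T$. For $k$ in this range, $\gamma_k(x^{(n)})=\gamma(p)-\gamma(p_n)$, where $p$ is the prefix of $W_n$ of length $|p_n|+k$. By \eqref{bound} and \eqref{compare}, for each $N$ and all large $n$,
$$\sum_{|k|\leq N}e^{-\gamma_k(x^{(n)})}\leq Ce^{2V}.$$
Let $x$ be the limit of a subsequence given by Lemma \ref{compact}. The sum above involves finitely many coordinates, so $x$ satisfies the same inequality for every $N$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof-main}

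Let $x$ be given by Proposition \ref{exists}, and let $t$ be a point that it codes. The construction below uses only that $x$ is summable and that the orbit of $t$ is dense, which holds by (F2). We may therefore assume that $x$ is a coding by $T$. Otherwise we conjugate $T_-$ by $z\mapsto1-z$, which makes it right-continuous, carry out the construction, and reflect back.

The points $T^k(t)$, $k\in\ZZ$, are distinct. Let $\mu$ be the probability measure carried by them for which the mass of $T^k(t)$ is proportional to $e^{-\gamma_k(x)}$. It charges every nonempty open subinterval of $[0,1)$. Since $\gamma_{k+1}(x)=\gamma_k(x)+\gamma(x_k)$,
\begin{equation}\label{conformal}
\mu(T(B))=e^{-\gamma(a)}\mu(B)\qquad\text{for every }B\subseteq I_a .
\end{equation}

For $z\in[0,1)$, let $J_z=\big[\mu([0,z)),\,\mu([0,z])\big]$, a closed interval of length $\mu(\{z\})$. Because $\mu$ charges open intervals, the $J_z$ lie in $[0,1)$, are pairwise disjoint, and are ordered like the points $z$. They cover $[0,1)$, since $y\in J_z$ for $z=\sup\{z'\in[0,1]:\mu([0,z'))\leq y\}$.

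Define $h:[0,1)\to[0,1)$ by $h(y)=z$ for $y\in J_z$. This map is non-decreasing and onto, hence continuous. On the interval $h^{-1}(I_a)=\big[\mu([0,d_{a-1})),\,\mu([0,d_a))\big)$, put
$$f(y)=\mu\big([0,T(d_{a-1}))\big)+e^{-\gamma(a)}\Big(y-\mu\big([0,d_{a-1})\big)\Big).$$

Let $z\in I_a$. Formula \eqref{conformal}, applied to $[d_{a-1},z)$ and to $[d_{a-1},z]$, shows that $f$ sends the endpoints of $J_z$ to those of $J_{T(z)}$. Thus
$$f\text{ maps }J_z\text{ bijectively onto }J_{T(z)}\qquad\text{for all }z\in[0,1).$$
It follows that $f$ is a bijection of $[0,1)$, that $h\circ f=T\circ h$, and that $f(h^{-1}(I_a))=h^{-1}(T(I_a))$. So $f$ is an AIET with permutation $\pi$ and slopes $e^{-\gamma(a)}$, and it is semi-conjugate to $T$.

Finally, $J_t$ has positive length and its iterates $f^k(J_t)=J_{T^k(t)}$, $k\in\ZZ$, are pairwise disjoint intervals. Hence $J_t$ is a wandering interval, and Theorem \ref{main} is proved. \qed

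\section{The role of the hypotheses}\label{hypotheses}

Galois conjugacy was used only to ensure that $\gamma(w)\neq0$ for nonempty admissible words $w$. The proof therefore applies to any real eigenvector of ${}^tR$ with this property and with eigenvalue in $(1,\theta_1)$. A real conjugate $\theta_2<-1$ is also covered, by running the Rauzy loop twice.

For general substitutions, Lemma \ref{count} fails without the non-vanishing property. Take $\sigma(b)=bcbb$, $\sigma(c)=cbcc$, $\gamma(b)=-1$ and $\gamma(c)=1$. Then $\theta=2$, $v(b)=-1$ and $v(c)=0$, and both positions of $bc$ have excess $0$. A position of excess $0$ with letter $c$ has two children of the same kind, so $W_n$ has at least $2^n$ positions of excess $0$.

The ultimate periodicity of minimal points and the growth rate of their Birkhoff sums, both established in \cite{BHM}, are of independent interest. They are not part of Theorem \ref{main}, and we have neither used nor reproved them.

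\end{document}
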